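\documentclass[twocolumn,aps,prl,showpacs]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Bound on the pressure dependence of diffusion in aging glasses and
supercooled liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the binary Lennard-Jones glass in contact with a heat bath we prove a lower
bound on the atomic mobility which does not assume equilibrium. At any age of
the sample, and uniformly in its size, each species moves over an interatomic
distance within a time $\exp[C(\epsilon+p\Omega)/kT]$, where $\Omega$ is the
atomic volume. The area under a peak of the corresponding activation volume is
therefore bounded, and no amount of aging can turn the peak into the mode
coupling or Vogel-Fulcher singularity. The time averaged mean square
displacement grows at least as $(\ln t)^2$. For Brownian dynamics it grows at
least linearly up to a distance set by the fraction of close pairs.
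\end{abstract}
\pacs{61.43.Fs,66.10.-x,66.30.-h,64.70.Pf}
\maketitle

Atomic transport limits the stability of amorphous materials, and its slowing
down is the most visible sign of the glass transition. Pressure is one of the
few probes of its mechanism \cite{faupel}. The data are usually expressed by
the apparent activation volume
\begin{equation}
\hat V_{\rm act}=-kT\left[\frac{\partial\ln D}{\partial p}\right]_T .
\label{eq_v}
\end{equation}

Both standard descriptions of the undercooled melt make this quantity singular.
In mode coupling theory (MCT) one has $D\propto(T-T_c)^\gamma$ \cite{gotze},
and a pressure dependent $T_c$ gives a pole
$\hat V_{\rm act}\propto1/(T-T_c)$. The Vogel-Fulcher-Tammann (VFT) law gives a
double pole at a lower temperature.

Schober \cite{schober} simulated a binary Lennard-Jones (LJ) mixture of the
Kob-Andersen type \cite{kob}. He found that $\hat V_{\rm act}$ rises from about
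$0.3\,\Omega$ to about $\Omega$ near $T_c$ and is small again in the glass. He
interpreted the peak as the MCT pole, cut off by the glass transition. Later
simulations of the Kob-Andersen mixture show a change to a milder temperature
dependence near $T_c$ \cite{coslovich,das}. Since a glass becomes less mobile
as it ages, a simulation cannot tell how far a longer preparation would
postpone such a cutoff, or whether some state would be arrested altogether.

Rigorous results do not decide this either. Self-diffusion constants are known
to be positive in lattice gases \cite{spohn}, even with kinetic constraints
\cite{blondel}, and for Brownian particles with smooth bounded potentials
\cite{demasi} or hard cores \cite{osada}. Relaxation times have been bounded by
static lengths \cite{montanari}, and diffusion constants by entropies
\cite{sorkin}. All these results refer to a stationary ensemble. They do not
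apply to a glass, which is not stationary and whose equilibrium state is
crystalline \cite{pedersen}. Eckmann and Procaccia \cite{eckmann} pointed out
that soft particles can always be exchanged, which excludes a singularity in a
finite system. Their argument gives no time scale that is uniform in the number
of atoms.

Here we derive such a time scale, with its dependence on pressure, for states
arbitrarily far from equilibrium. The idea is that a glass has only a finite
free energy per atom to dissipate. If it held its atoms in place for too long,
it would dissipate more. We use entropy production as in the theory of
hydrodynamic limits \cite{gpv,olla}, colored particles \cite{quastel}, test
functions linear in the velocities \cite{olla,hairer}, and a radial map of the
kind known from cloaking \cite{greenleaf}. What is new is an exchange current
that can be built in any configuration of an off-lattice system, and the
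resulting bounds out of equilibrium.

We consider $N$ atoms of two species in a periodic cube of side $L>6$, with the
shifted force LJ potentials of Ref.~\onlinecite{schober}, and set
$\epsilon=\sigma=m=k=1$. We need only that each pair potential $V(r)$ is
continuously differentiable, vanishes for $r\ge3$, and for $r<3$ obeys
\begin{equation}
|V|+r|V'|\le Cr^{-12},\quad \min(V,-rV')\ge cr^{-12}-C .
\label{eq_pot}
\end{equation}
The density is $\rho=1/\Omega=\ell^{-3}\ge1/2$, and $0<T\le T_0$ with an
arbitrary fixed $T_0$. The heat bath is described by Langevin dynamics,
\begin{equation}
\dot{\bf r}={\bf v},\qquad
\dot{\bf v}=-\nabla U-\eta{\bf v}+\sqrt{2\eta T}\,\dot{\bf b},
\label{eq_lang}
\end{equation}
where $U$ is the potential energy, $\dot{\bf b}$ is white noise, and vectors
without an index have $3N$ components. We also treat Brownian dynamics,
$\eta\dot{\bf r}=-\nabla U+\sqrt{2\eta T}\,\dot{\bf b}$. There the velocities
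and the kinetic energy $E_{\rm kin}$ are omitted.

The measurement starts at time zero and runs at constant volume. The only
assumption on the distribution $f$ of the sample at that time concerns its free
energy,
\begin{equation}
F=\langle E_{\rm kin}+U\rangle-TS\le\kappa\rho^4N ,
\label{eq_F}
\end{equation}
where $S=-\langle\ln(L^{3N}f)\rangle$ and $\kappa$ is fixed. We show below that
this holds for a melt which is cooled at any rate, compressed or expanded by a
bounded total amount, and aged for any time. Throughout, $c$ and $C$ are
positive constants which may change from line to line. They depend on the
potentials, on $T_0$, on $\kappa$ and on the concentration of the species
observed. They do not depend on $N$, $T$, $\rho$, $\eta$ or the age.

Our main result is as follows. Let $\langle\Delta r^2\rangle$ be the mean
square displacement of either species, and let a bar denote the average over
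the time interval $[0,t]$. Let $\varphi(a)$ be the fraction of atoms with a
neighbor closer than $a$, averaged over the ensemble and over this interval.
Take $a\le\ell\le R\le cL$. If
\begin{equation}
\varphi(a)\le\frac{c\ell}{R},\quad
t\ge R^2\left[\eta+\frac{(R/\ell)^6}{\eta}\right]e^{C/(a^{12}T)},
\label{eq_cond}
\end{equation}
then
\begin{equation}
\overline{\langle\Delta r^2\rangle}\ge R^2 .
\label{eq_msd}
\end{equation}
For Brownian dynamics the second term in the bracket is absent.

The first condition can always be met by $a^{-12}=C\rho^4R/\ell$. Moreover
$\rho^4\le C(1+p\Omega)$, where $p$ is the mean virial pressure at any moment
of the run (a negative $p$ is replaced by zero). Thus, with no condition on the
structure, Eq.~\ref{eq_msd} holds for all
\begin{equation}
t\ge\left(\eta+\eta^{-1}\right)
\exp\left[C\,\frac{R}{\ell}\,\frac{1+p\Omega}{T}\right].
\label{eq_time}
\end{equation}
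We prove these statements in six steps.

The first step collects static estimates, of the type used in the theory of
superstable potentials \cite{ruelle}. Let $I=\sum r_{ij}^{-12}$, summed over
pairs with $r_{ij}<3$, and let $P(d)$ be the number of pairs closer than $d$.
Divide the box into cubes of side $\delta\le1$. The sum of the squared
occupation numbers is at most $N+C\delta^{12}I$. Hence
\begin{equation}
\begin{aligned}
P(d)&\le C(d/\delta)^3\,(N+\delta^{12}I) &&(d\ge\delta),\\
P(d)&\le d^{12}I &&(d\le3).
\end{aligned}
\label{eq_P}
\end{equation}
Taking $d=3$ and a small constant $\delta$, we see from Eq.~\ref{eq_pot} that
both $U$ and the virial $-\sum r_{ij}V'(r_{ij})$ lie between $cI-CN$ and $CI$.
At large $\rho$ we use cubes with a volume between $2\Omega$ and $16\Omega$.
They contain at least $N/2$ pairs in total, so that $I\ge c\rho^4N$. For all
$\rho$, therefore, $\rho^4\le C(1+I/N)$, and the virial formula gives
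$\rho^4\le C(1+p\Omega)$.

Comparison of $f$ with a uniform Maxwellian of temperature $2T_0$ gives
$S\le\langle E_{\rm kin}\rangle/2T_0+CN$, and thus
\begin{equation}
F\ge\tfrac12\langle E_{\rm kin}\rangle+c\langle I\rangle-CN .
\label{eq_Flow}
\end{equation}
By the H theorem $F$ does not increase at fixed $T$ and $L$. At all times
$\langle E_{\rm kin}+I\rangle\le C\rho^4N$, and Eq.~\ref{eq_P} with
$\delta\approx\ell/2$ yields
\begin{equation}
\langle P(d)\rangle\le CN\min\left[(d/\ell)^3,(d/\ell)^{12}\right].
\label{eq_pairs}
\end{equation}
In particular $\varphi(a)\le C(a/\ell)^{12}$. This justifies the choice of $a$
which leads from Eq.~\ref{eq_cond} to Eq.~\ref{eq_time}, the powers of $R$
being absorbed in the exponential. We also get $p\Omega\le C\rho^4$, so that
$\rho^4$, $1+p\Omega$ and $(1+p)^{4/5}$ agree up to constant factors.

The same estimates show that Eq.~\ref{eq_F} covers the usual preparations. An
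equilibrium state obeys it by the variational principle. As a trial state one
places the atoms, in random order and with Maxwellian velocities, in small
cubes around the sites of a lattice. During cooling and affine rescaling of the
box, $\dot F\le|\dot T|S+C\langle I\rangle|\dot L|/L$. By Eq.~\ref{eq_Flow}
this is at most $C(|\dot T|+|\dot L|/L)(F+CN)$. So $F+CN$ grows at most by a
bounded factor, whatever the rates.

In the second step we store information on the initial positions at a small
cost in free energy. Let $\chi$ be a smooth periodic function with
$|\chi|\le1$. At time zero each atom independently receives a color $s_i=\pm1$
with mean $\chi({\bf r}_i(0))$. The colors stay fixed and do not affect the
motion. Let $f$ now include them, with $S=-\langle\ln(2^NL^{3N}f)\rangle$. This
raises $F$ by at most $NT\ln2$ and leaves Eq.~\ref{eq_Flow} valid. With
${\bf w}={\bf v}+T\nabla_v\ln f$ the H theorem gives
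\begin{equation}
\eta\int_0^t\langle{\bf w}^2\rangle\,dt'\le F(0)-F(t)\le C\rho^4N .
\label{eq_diss}
\end{equation}

Let ${\bf u}$ be a Lipschitz vector field which depends on positions and
colors and vanishes for atoms that nearly touch another one. Suppose that
\begin{equation}
{\bf u}^2\le NB_0^2,\qquad|({\bf v}\cdot\nabla){\bf u}|\le B_1|{\bf v}| ,
\label{eq_B}
\end{equation}
and put $Q=e^{U/T}\,\nabla\cdot(e^{-U/T}{\bf u})$. Partial integration in
${\bf v}$ shows that
$\langle{\bf v}\cdot{\bf u}\rangle=\langle{\bf w}\cdot{\bf u}\rangle$ and
\[
\langle{\bf v}\cdot({\bf v}\cdot\nabla){\bf u}\rangle
=T\langle\nabla\cdot{\bf u}\rangle
+\langle{\bf w}\cdot({\bf v}\cdot\nabla){\bf u}\rangle .
\]
From Eq.~\ref{eq_lang} we then have
\begin{equation}
\frac{d}{dt}\langle{\bf v}\cdot{\bf u}\rangle
=T\langle Q\rangle
+\langle{\bf w}\cdot[({\bf v}\cdot\nabla){\bf u}-\eta{\bf u}]\rangle .
\end{equation}
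We integrate over time and use the Schwarz inequality, Eq.~\ref{eq_diss} and
the bound on $E_{\rm kin}$. This gives
\begin{equation}
\frac{|\overline{\langle Q\rangle}|}{N}\le\frac{C\rho^4}{T}
\left[B_0\sqrt{\frac{\eta}{t}}+\frac{B_1}{\sqrt{\eta t}}+\frac{B_0}{t}\right].
\label{eq_Q}
\end{equation}
For Brownian dynamics Eq.~\ref{eq_diss} holds with
${\bf w}=-(\nabla U+T\nabla\ln f)/\eta$, and
$T\langle Q\rangle=\eta\langle{\bf w}\cdot{\bf u}\rangle$. Only the first term
of Eq.~\ref{eq_Q} then appears.

The third step is to construct a field ${\bf u}$ for which $Q$ measures the
memory of the initial positions. Put $b=C_0R$ and $n=C_1(b/\ell)^3$. The large
constants $C_0$ and $C_1$ are fixed later, and no constant before the last step
depends on $C_0$. We use the weights
\[
\omega(d)=\min[1,(a/d)^{12}],\qquad\zeta(d)=\min[1,(b/d)^4],
\]
and a ramp $\theta(x)$ which is 1 for $x\le1/2$, 0 for $x\ge1$, and linear in
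between. Let $g({\bf y})=b^{-3}g_1({\bf y}/b)$, where $g_1$ is a fixed smooth
probability density in the unit ball.

Take two atoms $i,j$ of the observed species, and call all other atoms the
bath. Let $\delta_k$ be the distance of the bath atom $k$ from its nearest
neighbor in the bath. We call $k$ isolated if $\delta_k>a/2$ and crowded
otherwise. The pair will be moved from $Z=({\bf x},{\bf x}')$, with midpoint
${\bf z}$, to $Y=({\bf y},{\bf y}')$. The obstruction to this move is measured
by
\begin{equation}
\begin{aligned}
J={}&\theta(d/a)+\theta(d'/a)+\omega(d_+)+\omega(d_-)\\
&+\sum_{k\in{\rm bath}}\theta(\delta_k/a)\,\omega(d_k).
\end{aligned}
\label{eq_J}
\end{equation}
Here $d$ and $d'$ are the distances of ${\bf x}$ and ${\bf x}'$ from the bath.
Further, $d_\pm$ is the distance of the origin from the segment which joins
$\pm({\bf x}-{\bf x}')$ to ${\bf y}-{\bf y}'$. Finally, $d_k$ is the distance
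of atom $k$ from the four segments which join ${\bf x}$ or ${\bf x}'$ to
${\bf y}$ or ${\bf y}'$. With
$\nu({\bf z})=\sum_{k\in{\rm bath}}\zeta(|{\bf r}_k-{\bf z}|)$ we give the move
the weight
\begin{equation}
\begin{aligned}
G(Z,Y)={}&(\ell/b)^3\,g({\bf y}-{\bf z})\,g({\bf y}'-{\bf z})\\
&\times\theta\!\left(\frac{|{\bf x}-{\bf x}'|}{2b}\right)
\theta\!\left(\frac{\nu({\bf z})}{n}\right)\theta(J).
\end{aligned}
\label{eq_G}
\end{equation}
All segments lie within a distance $b$ of ${\bf z}$.

Let $W(Z)$ be the part of $U$ which involves $i$ or $j$, and put
\[
h(Z)=(s_i-s_j)[\chi({\bf x})-\chi({\bf x}')],\qquad\Gamma=e^{-W/T}hG .
\]
In the six-dimensional space of the pair, at fixed bath, we superpose the
straight moves to a current
\begin{equation}
{\bf j}(X)=\int_0^1\!d\xi\int\!d^6\Delta\;\Delta\;
\Gamma\bigl(X-\xi\Delta,\,X+(1-\xi)\Delta\bigr).
\label{eq_j}
\end{equation}
Its divergence is $\int\Gamma(X,Y)\,dY-\int\Gamma(Z,X)\,dZ$. The second
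integral vanishes, because $W$ and $G$ are even under
${\bf x}\leftrightarrow{\bf x}'$ whereas $h$ is odd. This is the only place
where the identity of the two atoms is used. Thus
\begin{equation}
\nabla\cdot{\bf j}=e^{-W/T}hK_{ij},\qquad K_{ij}(X)=\int G(X,Y)\,dY\ge0 .
\label{eq_div}
\end{equation}

This current avoids the crowded atoms, but it runs through the isolated ones.
To deflect it we note that the balls of radius $a/4$ around isolated atoms are
disjoint. Let $\psi$ be the identity outside these balls. Inside each ball let
it be a smooth radial map of fixed shape, which sends the ball into itself and
collapses the concentric ball of radius $a/8$ onto the center. Let
$\Psi=(\psi,\psi)$ act on the pair, and define
\begin{equation}
\tilde{\bf j}(X)={\rm adj}\,[D\Psi(X)]\;{\bf j}(\Psi(X)),
\label{eq_pull}
\end{equation}
where adj is the adjugate of the Jacobian matrix. The Piola identity states
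that $\nabla\cdot\tilde{\bf j}=\det(D\Psi)\,(\nabla\cdot{\bf j})\circ\Psi$.
The first two terms of $J$ make $K_{ij}$ vanish if either atom is in one of the
balls. Therefore $\tilde{\bf j}$ has the same divergence as ${\bf j}$. In
addition it vanishes if either atom is within $a/8$ of an isolated atom.

We let ${\bf u}^{ij}=e^{W/T}\tilde{\bf j}$ act on the coordinates of $i$ and
$j$, and sum over the pairs of the observed species. For
${\bf u}=\sum_{i<j}{\bf u}^{ij}$ we obtain the exact relation
\begin{equation}
Q=\sum_{i<j}K_{ij}\,(s_i-s_j)\,[\chi({\bf r}_i)-\chi({\bf r}_j)].
\label{eq_Qex}
\end{equation}

In the fourth step we estimate $B_0$ and $B_1$, assuming
$|\nabla\chi|\le1/b$. Put $M=a^{-12}$. Since $T\le T_0$ and $M\ge\rho^4\ge1/16$,
constants and fixed powers of $1/a$, $\rho$ and $1/T$ can be absorbed in a
factor $e^{CM/T}$.

Where $G\ne0$ we have $J<1$. All crowded atoms then have $d_k>a$, and the sum
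of their $(a/d_k)^{12}$ is less than 1. The map $\psi$ shifts a point by at
most $a/4$. On the support of $\tilde{\bf j}$ the two atoms are therefore more
than $a/2$ apart, and their distance from a crowded atom is at least $3d_k/4$.
The isolated atoms are at least $a/8$ away from them and more than $a/2$ away
from each other. By Eq.~\ref{eq_pot},
\begin{equation}
|W|\le CM,\qquad\sum_k|\nabla_kW|\le CM/a .
\label{eq_W}
\end{equation}
The same holds at the starting points $Z$. Since $D\Psi$ is bounded,
Eqs.~\ref{eq_G}, \ref{eq_j} and \ref{eq_pull} give
$|{\bf u}^{ij}|\le(\ell/b)^3\,b\,e^{CM/T}$.

If ${\bf u}^{ij}\ne0$ or $K_{ij}\ne0$, both atoms are within $2b$ of a point
${\bf z}$ with $\nu({\bf z})<n$. Then $\sum_k\zeta(r_{ik})\le Cn$. Each atom
thus has at most $Cn$ partners, and
\begin{equation}
B_0=b\,e^{CM/T},\qquad\sum_jK_{ij}\le C .
\label{eq_B0}
\end{equation}

The field is continuous also where an atom changes from isolated to crowded.
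At $\delta_k=a/2$ the current ${\bf j}$ vanishes within a distance $a$ of that
atom, so its ball has no effect. Elsewhere we differentiate the factors in
Eqs.~\ref{eq_G}--\ref{eq_pull} and $e^{W/T}$, at fixed $\xi$ and $\Delta$. We
use $|\omega'|\le12\omega/a$, $|\zeta'|\le4\zeta/b$ and $|D^2\Psi|\le C/a$. A
bath atom $k$ enters through its forces on the pair, through its ball, through
$d$, $d'$, $\omega(d_k)$ and $\nu$, and through $\theta(\delta_l/a)$ for the
bounded number of isolated atoms $l$ within a distance $a$ of it. Each of these
derivatives is at most $Ca^{-13}\zeta(r_{ik})$. For $k=i,j$ the corresponding
sums over the bath are bounded by $J<1$, $\nu<n$ and Eq.~\ref{eq_W}. After
summing over the partners of $i$, and increasing $C$ in $B_0$, we have
\[
|\nabla_k{\bf u}_i|\le B_0\,\zeta(r_{ik}) .
\]
The row sums of this matrix are at most $CnB_0$. So are its column sums, since
a ball of radius $b$ contains at most $Cn$ atoms with ${\bf u}_i\ne0$ and
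$\zeta$ is integrable. The Schur test gives
\begin{equation}
B_1=C(b/\ell)^3B_0 .
\label{eq_B1}
\end{equation}

In the fifth step we show that many pairs have a large $K_{ij}$. Means now
refer to both ensemble and time. Define
\[
e_i={\sum_k}'\zeta(r_{ik})\min(1,a^2/r_{ik}^2),
\]
where $k$ runs over the atoms which have a neighbor closer than $a$. We call
atom $i$ regular if (i) it has no such neighbor, (ii)
$\sum_k\zeta(r_{ik})\le n/32$, and (iii) $e_i\le e_0$, a small constant.

Condition (i) fails for a fraction $\varphi$ of the atoms. By
Eq.~\ref{eq_pairs} the mean of the sum in (ii) is at most $C(b/\ell)^3$, so
(ii) fails for a fraction of at most $C/C_1$. Now fix $k$, and sum its
contributions to $e_i$ over the atoms $i$ which obey (i) and (ii). These atoms
are at least $a$ apart, and there are at most $Cn$ of them in any ball of
radius $b$. Those within $b$ of $k$ contribute at most
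$C\sum_{m\le Cn}m^{-2/3}\le Cn^{1/3}$. The others contribute at most
$Cna^2/b^2$. Both are bounded by $Cb/\ell$. Hence (iii) removes a further
fraction of at most $C\varphi b/(\ell e_0)$. For large $C_1$ and small
$\varphi b/\ell$, which is the first condition in Eq.~\ref{eq_cond}, at least
half of the observed species is regular in the mean.

Divide the box into at most $CN(\ell/b)^3$ cubes of diameter at most $b$. By
convexity, the mean number of regular pairs of this species which share a cube
is at least $cN(b/\ell)^3-N$. By Eq.~\ref{eq_pairs}, at most
$C\lambda^3N(b/\ell)^3$ pairs are closer than $\lambda b$. For a small constant
$\lambda$ and large $C_0$ there remain at least $cN(b/\ell)^3$ regular pairs
with $\lambda b\le r_{ij}\le b$.

For such a pair the first two ramps in Eq.~\ref{eq_G} equal 1, and the first
two terms of $J$ vanish. We average the other terms over ${\bf y}$ and
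${\bf y}'$ with the density $g$. A segment from ${\bf x}$ to ${\bf y}$ passes
within $d$ of a point at a distance $r>d$ from ${\bf x}$ only if ${\bf y}$ lies
in a cone of half-angle $\arcsin(d/r)$. This has a probability of at most
$Cd^2/r^2$. For $r>4b$ the segment stays at least $r/2$ away. The mean of
$\omega$ is thus at most $C\zeta(r)\min(1,a^2/r^2)$. The same argument applies
to $d_\pm$. The mean of $J$ is therefore at most
$C(e_i+e_j)+Ca^2/(\lambda b)^2$, which is below $1/4$ for small $e_0$ and large
$C_0$. Then $J\le1/2$ with probability at least $1/2$, and
$K_{ij}\ge(\ell/b)^3/2$. We conclude that
\begin{equation}
\sum_{i<j}\overline{\langle K_{ij}\,r_{ij}^2\rangle}\ge cNb^2 .
\label{eq_K}
\end{equation}

In the last step we average Eq.~\ref{eq_Qex} over the colors at a given
trajectory. This replaces $s_i$ by $\chi_i-\Delta\chi_i$, where $\chi_i$ is the
present value of $\chi({\bf r}_i)$ and $\Delta\chi_i$ is its change since time
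zero. The factor of $K_{ij}$ is then at least
\[
\tfrac12(\chi_i-\chi_j)^2-(\Delta\chi_i)^2-(\Delta\chi_j)^2 .
\]
We choose a multiple $q$ of $2\pi/L$ between $1/2b$ and $1/b$, and add the
results for the six functions $\chi=\cos qx_\mu$ and $\sin qx_\mu$,
$\mu=1,2,3$. For two points at a distance $r$, the sum of the six squared
differences is at most $\min(12,q^2r^2)$. For $r\le2b$ it is at least
$(2qr/\pi)^2$. With Eqs.~\ref{eq_B0} and \ref{eq_K} we find
\begin{equation}
\frac1N\sum_\chi\overline{\langle Q\rangle}\ge
c-C\,\overline{\langle\min(1,\Delta r^2/b^2)\rangle}.
\label{eq_final}
\end{equation}
By Eqs.~\ref{eq_Q}, \ref{eq_B0} and \ref{eq_B1}, the left hand side is below
$c/2$ if $t$ obeys Eq.~\ref{eq_cond} with a large enough constant. Hence
$\overline{\langle\min(b^2,\Delta r^2)\rangle}\ge cb^2$. Taking $C_0$ so large
that $cb^2\ge2R^2$ proves Eq.~\ref{eq_msd}. It also shows that a finite
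fraction of the atoms has moved farther than $R$, so the result is not due to a
few fast atoms.

We now return to the activation volume. In a glass $D$ has to be measured over
a finite distance. As in Ref.~\onlinecite{coslovich} we use a diffusive time,
and put $D=\ell^2/6t_\ell$, where $t_\ell$ is the first time at which
$\langle\Delta r^2\rangle$ reaches $\ell^2$. Any fixed larger multiple of
$\ell$ would do as well. Eq.~\ref{eq_time} gives
\begin{equation}
D\ge\frac{1}{\eta+\eta^{-1}}\exp\left[-C\,\frac{1+p\Omega}{T}\right]
\label{eq_D}
\end{equation}
for both species and at every age.

Consider samples at one temperature and at pressures between $p_1\ge0$ and
$p_2$. Each may be prepared and aged in its own way, subject to
Eq.~\ref{eq_F}. The area under the activation volume is
$T\ln[D(p_1)/D(p_2)]$, so that
\begin{equation}
\int_{p_1}^{p_2}\hat V_{\rm act}\,dp\le C(1+p_2\Omega_2)
+T\ln\left[(\eta+\eta^{-1})D(p_1)\right].
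\label{eq_area}
\end{equation}
For Langevin dynamics the bound on the kinetic energy gives
$D\le C\ell\rho^2$, and the factor $D(p_1)$ can be dropped. For fixed $\eta$
and $p\Omega\ge1$, the mean of $\hat V_{\rm act}$ between $p/2$ and $p$ is then
at most $C\Omega$. The activation volume is thus bounded, on average, by a
fixed number of atomic volumes, however low the temperature and however high
the pressure.

The MCT and VFT expressions violate Eq.~\ref{eq_area}. When pressure raises
the critical temperature to $T$, the area under the MCT pole diverges
logarithmically, and the area under the VFT pole as a power. The rise seen in
Ref.~\onlinecite{schober} must therefore be cut off even if the aging time is
increased without limit, and neither species has a true critical temperature of
its own. Eq.~\ref{eq_D} also excludes, as $T\to0$, laws without a singularity
in which $-T\ln D$ grows without bound, such as the parabolic one
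\cite{elmatad}.

At larger distances Eq.~\ref{eq_time} shows that
$\overline{\langle\Delta r^2\rangle}$ grows at least as $(\ln t)^2$, until it
becomes comparable to $L^2$. More can be said when close pairs are rare, which
can be read off from the pair correlation function. For Brownian dynamics
Eq.~\ref{eq_cond} gives the diffusive law
\begin{equation}
\overline{\langle\Delta r^2\rangle}\ge\frac{t}{\eta}\,e^{-C/(a^{12}T)},
\end{equation}
as long as the square root of the right hand side lies between $\ell$ and
$c\min[\ell/\varphi(a),L]$.

These results have clear limits. We have not proved linear growth for
unbounded times from an arbitrary state, and purely Newtonian dynamics is not
covered. The constant $C$ is very large, because the bath is not allowed to
relax during an exchange. The bounds therefore fix the form of the slowest
possible law, but not the height or position of the rounded peak. They also
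concern only the motion of tagged atoms. An exchange of like atoms leaves the
density unchanged, and nothing follows for the viscosity.

In conclusion, the time in which the atoms of a thermostatted Lennard-Jones
glass move over an interatomic distance is at most of Arrhenius form, with an
activation enthalpy linear in $\epsilon+p\Omega$. This holds for every system
size above a fixed minimum and at every age, and needs only a bound on the free
energy per atom. The activation volume may have a peak near $T_c$, but its area
is bounded and the peak cannot develop into the mode coupling singularity.

\end{document}
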